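\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\df}[3]{\frac{#1\,:\,#2}{#3}}
\newcommand{\thy}[2]{\langle #1,#2\rangle}
\newcommand{\PP}[1]{\ensuremath{\Pi^p_{#1}}}
\newcommand{\SP}[1]{\ensuremath{\Sigma^p_{#1}}}
\newcommand{\pp}[1]{$\Pi_{#1}/\Pi_{#1}$}
\newcommand{\ps}[2]{$\Pi_{#1}/\Sigma_{#2}$}
\newcommand{\just}{\mathrm{just}}
\newcommand{\cons}{\mathrm{cons}}

\title{Redundancy in Default Logic: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of redundancy in Reiter, justified, constrained and
rational default logic. The classification covers clauses and defaults, three
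forms of equivalence, and the normal, semi-normal and prerequisite-free
restrictions. It also tells exactly when a redundant theory must contain a
single redundant element.
\end{abstract}

\section{Introduction}

The subject of this paper is deciding whether a part of a propositional default
theory \cite{reiter} can be deleted without changing its meaning. One may ask
whether a given clause of the background theory can be deleted (clause
redundancy), or whether some nonempty set of clauses can (formula redundancy).
The same two questions arise for defaults. The answers depend on the semantics
and on what has to be preserved: the extensions (faithful equivalence), the
skeptical consequences (consequence-equivalence), or the credulous consequences
(credulous equivalence).

These problems were introduced by Liberatore \cite{redu}, for the first two
equivalences.\footnote{Our comparisons are with the preprint \cite{redu}. We
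did not have access to the full text of its journal version
\cite{redu-journal}.} For Reiter and justified \cite{luka} default logic, his
main result is that clause and formula redundancy are \PP2- and \SP3-complete
under faithful equivalence, and \PP3- and \SP4-complete under
consequence-equivalence. He indicates how the second pair of bounds extends to
constrained \cite{dsj} and rational \cite{mt} default logic, but does not settle
faithful equivalence for them. His lower bounds for defaults come from a
reduction that applies to Reiter and rational default logic only. Inoue and
Sakama \cite{is} compare default theories by their credulous as well as their
skeptical consequences.

A logic has the \emph{local redundancy} property \cite{redu} if, whenever some
nonempty set of elements can be deleted, a single element can. This property
removes a quantifier from the problem about sets. It is shown in \cite{redu}
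for clauses when defaults are normal and categorical (prerequisite-free), and
for defaults in justified default logic under faithful equivalence.

We settle all cases. Each of the four problems is proved complete for a class
of the polynomial hierarchy, for four semantics, three equivalences and six
classes of defaults. The result is Table~\ref{table}, proved as
Theorem~\ref{main}. Its main new points are the following.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rll|ccc|ccc}
&&&\multicolumn{3}{c|}{clause / formula}
  &\multicolumn{3}{c}{default / set of defaults}\\
&semantics&defaults&faithful&conseq.&credul.&faithful&conseq.&credul.\\
\hline
1&Reiter&g, s, gc, sc&\ps23&\ps34&\ps23&\ps23&\ps34&\ps23\\
\hline
2&justified&g, s&\ps23&\ps34&\ps34&\pp2&\ps34&\pp3\\
3&justified&gc, sc&\pp2&\pp2&\pp3&\pp2&\ps34&\pp3\\
\hline
4&constrained&g, s&\ps34&\ps34&\ps34&\ps34&\ps34&\pp3\\
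 &rational&s&&&&&&\\
5&constrained&gc, sc&\pp2&\pp2&\pp3&\ps34&\ps34&\pp3\\
 &rational&sc&&&&&&\\
6&rational&g, gc&\ps34&\ps34&\ps34&\ps34&\ps34&\ps34\\
\hline
7&all four&n&\ps23&\ps23&\ps23&\pp2&\ps23&\pp2\\
8&all four&nc&\pp2&\pp2&\pp2&\pp2&\pp2&\pp2\\
\hline
\end{tabular}
\caption{The classes for which redundancy is complete (superscripts $p$
omitted). Defaults are general (g), semi-normal (s) or normal (n); the suffix c
adds the restriction to categorical defaults.}
\label{table}
\end{table}

\begin{enumerate}
\item In constrained and rational default logic, faithful redundancy is
\PP3-complete for single elements and \SP4-complete for sets. This is one level
above Reiter default logic, and one level above the lower bounds in \cite{redu}.
\item Under consequence-equivalence, redundancy of a set of defaults is
\SP4-complete in all four semantics, even for categorical semi-normal defaults.
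All the bounds for Reiter default logic already hold for this class.
\item For normal categorical defaults, consequence-redundancy of a set of
defaults is in \PP2\ although local redundancy fails. Everywhere else in the
table, the two problems of an entry are complete for the same class exactly
when local redundancy holds.
\end{enumerate}

One entry corrects \cite{redu}, where faithful redundancy of a set of defaults
is listed as \SP3-complete for justified default logic. The local redundancy
property proved there places this problem in \PP2.

Several ideas of \cite{redu} are reused: representing an existential variable
by two removable atoms, covering the models of one extension by other
extensions, simulating a clause by a default, and protecting a default by a
variable of its own. The hardness proofs for constrained and rational default
logic exploit the known fact that many processes may generate the same
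extension \cite{bijective}. We give proofs for all entries, including the known
ones.

\section{Preliminaries}

Formulae are propositional, and a finite set of formulae stands for its
conjunction. An assignment $\omega_X$ to the variables $X$ is identified with a
conjunction of literals.

A default $d=\df\alpha\beta\gamma$ has a precondition $\alpha$, a single
justification $\just(d)=\beta$ and a consequence $\cons(d)=\gamma$. It is
\emph{categorical} if $\alpha=\top$, in which case $\alpha$ is omitted;
\emph{normal} if $\beta=\gamma$; and \emph{semi-normal} if
$\beta\models\gamma$. Conjoining $\gamma$ to $\beta$ puts a semi-normal default
in its customary syntactic form. A default theory $\thy DW$ consists of a
finite set of defaults and a finite set of clauses, which we assume consistent.
We write $D_X$ for the set of defaults $\df{}ll$, where $l$ ranges over the
literals on $X$.

We follow the operational presentation used in \cite{redu}. A sequence $\Pi$ of
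distinct defaults \emph{generates} the formula $E(\Pi)=W\wedge\cons(\Pi)$,
where $\cons$ and $\just$ are extended to sequences by conjunction. It is a
\emph{process} if the precondition of each of its defaults follows from $W$ and
the consequences of the earlier ones. It is \emph{locally successful} if
$E(\Pi)\wedge\just(d)$ is consistent for each $d\in\Pi$, and \emph{globally
successful} if $E(\Pi)\wedge\just(\Pi)$ is consistent. A process $\Pi$ is
\emph{selected} under the following conditions.

\begin{description}
\item[Reiter:] it is locally successful, and no $d\notin\Pi$ has its
precondition entailed by $E(\Pi)$ and its justification consistent with
$E(\Pi)$.
\item[Justified:] it is a maximal locally successful process.
\item[Constrained:] it is a maximal globally successful process.
\item[Rational:] it is globally successful, and no $d\notin\Pi$ has its
precondition entailed by $E(\Pi)$ and its justification consistent with
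$E(\Pi)\wedge\just(\Pi)$.
\end{description}

``Successful'' means locally successful for the first two semantics and
globally successful for the others. The \emph{extensions} are the formulae
generated by the selected processes, up to logical equivalence. As in
\cite{redu}, justifications are not part of extensions. All extensions are
consistent.

The following facts are immediate from the definitions. Whether a process is
successful or selected does not depend on its order, so we treat processes as
sets. A union of processes is a process, and a subset of a successful set is
successful. In all four semantics, a selected process is a maximal successful
process. In justified and constrained default logic the converse holds, so that
every successful process is contained in a selected one; these two semantics
are \emph{fail-safe} \cite{failsafe}. Rational and constrained default logic
coincide on semi-normal defaults, and all four semantics coincide on normal
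defaults.

We also use Reiter's theorem that no Reiter extension of a theory strictly
entails another \cite[Theorem~2.4]{reiter}.

\section{Equivalence in Default Logics}

\begin{definition}
Two default theories are \emph{faithfully equivalent} if they have the same
extensions; \emph{consequence-equivalent} if the disjunctions of their
extensions are equivalent; and \emph{credulously equivalent} if each extension
of either theory is entailed by some extension of the other.
\end{definition}

The last condition says that the theories have the same credulous consequences,
that is, the same formulae entailed by some extension. Faithful equivalence
implies the other two. By Reiter's theorem it coincides with credulous
equivalence in Reiter default logic, and hence on normal theories. In a
fail-safe semantics, a formula is a credulous consequence if and only if it is
entailed by $E(\Pi)$ for some successful process $\Pi$.

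\begin{definition}
Fix a semantics and an equivalence. A clause or a default is \emph{redundant}
in $\thy DW$ if its removal gives an equivalent theory. The formula $W$ is
redundant if $\thy D{W'}$ is equivalent to $\thy DW$ for some $W'\subsetneq W$.
The set $D$ is redundant if $\thy{D'}W$ is equivalent to $\thy DW$ for some
$D'\subsetneq D$.
\end{definition}

The first upper bounds concern arbitrary pairs of theories. The second of them
is in \cite{redu}, and the third rests on the known fact that model checking is
easier for normal theories \cite{bg}.

\begin{theorem}\label{upper}
The three equivalences can be checked in \PP3\ in all four semantics. Faithful
equivalence is in \PP2\ for Reiter and justified default logic.
Consequence-equivalence is in \PP2\ for normal theories.
\end{theorem}

\begin{proof}
Whether a sequence is a selected process is decidable in
$\mathrm{P}^{\mathrm{NP}}$. Each equivalence has this form: for every selected
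process $\Pi$ of either theory, and every model $M$ of $E(\Pi)$, the other
theory has a selected process $\Pi'$ such that, respectively,
$E(\Pi')\equiv E(\Pi)$, $M\models E(\Pi')$, or $E(\Pi')\models E(\Pi)$. This
gives \PP3. In the two special cases, $\Pi'$ can be computed with an NP oracle
instead of being guessed.

Given a formula $E$, build a process $\Pi_E$ by appending, as long as possible,
a default $d$ whose precondition has been derived, with $E\models\cons(d)$ and
$E\wedge\just(d)$ consistent. Suppose that a Reiter or justified selected
process $\Pi$ generates $E$. Then $\Pi\subseteq\Pi_E$, and $\Pi_E$ generates
$E$ and is locally successful. By maximality $\Pi=\Pi_E$. Thus $E$ is an
extension if and only if $\Pi_E$ is selected and generates $E$.

Given a normal theory and a model $M$ of $W$, build $\Pi_M$ in the same way
from the defaults with $M\models\cons(d)$. This process is successful and
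contains every process $\Pi$ with $M\models E(\Pi)$. Thus $M$ satisfies some
extension if and only if $\Pi_M$ is selected.
\end{proof}

If equivalence is in \PP k, then so is the redundancy of a single element, and
the redundancy of a set is in \SP{k+1}. When local redundancy holds, the latter
problem is a polynomial disjunction of \PP k\ conditions and is in \PP k.

\section{Redundancy of the Background Theory}

\subsection{Clauses vs.\ Formulae}

The local redundancy result of \cite{redu} for normal categorical defaults does
not need normality, as long as the semantics is fail-safe.

\begin{theorem}\label{local-back}
In justified and constrained default logic with categorical defaults, local
redundancy of clauses holds under all three equivalences. Clause and formula
redundancy are in \PP2\ under faithful and consequence-equivalence, and in
\PP3\ under credulous equivalence.
\end{theorem}

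\begin{proof}
Let $W'\subseteq V\subseteq W$. Every set of defaults is a process, and a set
that is successful for $V$ is successful for $W'$.

Suppose that every extension of $\thy D{W'}$ entails $W$. A selected process
for $W'$ then generates the same formula from $V$, and is therefore successful
for $V$. Hence $V$ and $W'$ have the same maximal successful sets and the same
extensions. This applies in particular to $V=W$. Conversely, the supposition
follows from either the faithful or the consequence-equivalence of $W'$ and
$W$. Both equivalences thus amount to this \PP2\ condition, and both pass from
$W'$ to $V$.

Suppose now that $W'$ and $W$ have the same credulous consequences. If $\Pi$ is
successful for $V$, it is successful for $W'$, so some extension for $W$
entails $\cons(\Pi)$. That extension also entails $V\wedge\cons(\Pi)$.
Conversely, an extension $E$ for $W$ is entailed by $W'\wedge\cons(\Pi)$ for
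some $\Pi$ that is successful for $W'$. Since $E\models V$, this process
generates the same formula from $V$ and is successful for $V$. So $V$ has the
same credulous consequences as $W$.
\end{proof}

The lower bound that matches \PP2\ is a normal variant of a reduction in
\cite{redu}.

\begin{theorem}\label{two}
Clause and formula redundancy are \PP2-hard for normal categorical defaults,
under all three equivalences.
\end{theorem}

\begin{proof}
Given $\forall X\exists Z.F$, take
$D=D_X\cup\{\df{}{F\wedge a}{F\wedge a}\}$ and $W=\{a\}$. There is one
extension for each $\omega_X$. If $F\wedge\omega_X$ is satisfiable, it is
$\omega_X\wedge F\wedge a$ whether or not $a$ is removed. Otherwise it is
$\omega_X\wedge a$ before the removal and $\omega_X$ after. Thus $a$ is
redundant, in any of the three senses, if and only if the QBF is valid.
\end{proof}

\subsection{Encoding an Existential Quantifier}

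The remaining reductions start from a QBF whose first block is $\exists U$,
where $U=\{u_1,\ldots,u_n\}$ and $n\geq0$, and whose matrix is $F$ or $\neg F$.
All other variables we introduce are new. Let $I=\{0,\ldots,2n\}$, and call
$\{i,n+i\}$ a \emph{pair} for $1\leq i\leq n$. The background theory is always
$W=\{a_i\mid i\in I\}$, and $W_S=\{a_i\mid i\in S\}$ for $S\subseteq I$. We use
the following formulae.
\begin{align*}
w&=\bigwedge_{i\in I}a_i
&\lambda&=\neg p_0\wedge\bigwedge_{i=1}^n
 \big((p_i\to u_i)\wedge(p_{n+i}\to\neg u_i)\big)\\
\mu&=a_0\vee\bigvee_{i=1}^n(a_i\wedge a_{n+i})
&G&=F\wedge\lambda
\end{align*}
We write $\lambda_a$ and $G_a$ for $\lambda$ and $G$ with each $p_i$ replaced
by $a_i$. The assignment $p^S$ makes $p_i$ true exactly for $i\in S$. The
variables $p_i$ occur only negatively in $\lambda$ and $G$, so any of them that
is not required to be true can be set to false.

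A set $S\subseteq I$ is \emph{large} if it contains $0$ or a whole pair, that
is, if $W_S\models\mu$. Otherwise it is \emph{small}. An assignment $\omega_U$
is \emph{compatible} with $S$ if $p^S\wedge\omega_U\models\lambda$. The small
sets are those having a compatible assignment. Every $\omega_U$ is the only
assignment compatible with the small set
\[
S(\omega_U)=\{i\mid \omega_U\models u_i\}\cup
\{n+i\mid\omega_U\models\neg u_i\}.
\]

\begin{definition}
A family of subsets of $I$ \emph{encodes} a QBF if all its members are small,
and it is nonempty exactly when the QBF is valid. A set of defaults $D$ encodes
a QBF if the family of all $S\neq I$ such that $\thy D{W_S}$ is equivalent to
$\thy DW$ does.
\end{definition}

All our constructions take polynomial time, and one encoding gives three
results. First, $W$ is redundant exactly when the QBF is valid, which proves
hardness of formula redundancy for \SP3\ or \SP4, depending on the prefix.
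Second, if $n=0$ then $W=\{a_0\}$, which proves hardness of clause redundancy
for \PP2\ or \PP3. Third, if $n\geq1$ then no set $I\setminus\{j\}$ is small,
so a valid QBF gives a counterexample to local redundancy.

Two reductions delete unwanted extensions by means of killing defaults
\cite{cmmt}. In the semi-normal case, these are replaced by the odd cycle of
Reiter and Criscuolo \cite{rc}:
\[
K(\kappa)=\left\{
\df{}{\kappa\wedge k_1\wedge\neg k_2}{k_1},\
\df{}{\kappa\wedge k_2\wedge\neg k_3}{k_2},\
\df{}{\kappa\wedge k_3\wedge\neg k_1}{k_3}\right\}.
\]

\begin{lemma}\label{kill}
In Reiter default logic, adding $K(\kappa)$ to a theory retains exactly the
extensions inconsistent with $\kappa$. In rational default logic, adding
$\df{}\kappa\bot$ retains exactly the selected processes $\Pi$ such that
$E(\Pi)\wedge\just(\Pi)$ is inconsistent with $\kappa$. Neither addition
creates extensions.
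\end{lemma}

\begin{proof}
The variables $k_j$ are new, so deleting the defaults of $K(\kappa)$ from a
selected process leaves a selected process of the original theory. If its
extension is inconsistent with $\kappa$, no default of $K(\kappa)$ can be
applied. If it is consistent with $\kappa$, each default of the cycle must be
applied exactly when the next one is not, which is impossible. For the second
claim, $\df{}\kappa\bot$ belongs to no successful process, and the stated
condition is its inapplicability.
\end{proof}

\subsection{Hardness for the Third Level}

Consider $\exists U\forall X\exists Z.F$. Call $S$ \emph{safe} if it meets
every pair and $G\wedge p^S\wedge\omega_X$ is satisfiable for every $\omega_X$.
A safe set is small, and is therefore of the form $S(\omega_U)$. Moreover,
$S(\omega_U)$ is safe if and only if $\forall X\exists Z.F$ holds under
$\omega_U$. The safe sets thus encode the QBF.

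\begin{theorem}\label{three}
The QBF $\exists U\forall X\exists Z.F$ can be encoded by normal defaults,
under all three equivalences. In Reiter default logic it can also be encoded by
categorical semi-normal defaults.
\end{theorem}

\begin{proof}
The normal defaults are those of $D_X$ and the following ones, for
$1\leq i\leq n$:
\[
\df{}ww,\qquad
\df{}{\neg a_i\wedge\neg a_{n+i}}{\neg a_i\wedge\neg a_{n+i}},\qquad
\df{\neg G_a}{\neg w}{\neg w}.
\]
The extensions for $W$ are the formulae $w\wedge\omega_X$. Let $S\neq I$. If
$S$ misses a pair, a default of the second kind can be applied to $W_S$. If
$G\wedge p^S\wedge\omega_X$ is unsatisfiable, then
$W_S\wedge\omega_X\models\neg G_a$, and the last default can be applied after
choosing $\omega_X$. In both cases some extension entails $\neg w$, by
fail-safeness, and all equivalences fail. If $S$ is safe, the second kind is
blocked by $W_S$. The last default is blocked once $\df{}ww$ has been applied,
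and its precondition is not derivable before. The extensions are then the same
as for $W$.

The categorical defaults are those of $D_X$, those of
$K(\neg b\wedge\neg q\wedge G_a)$, and
\[
\df{}{b\wedge w}{b\wedge w},\qquad
\df{}{\neg b\wedge\neg w}{\neg b},\qquad
\df{}{\neg b\wedge q\wedge\neg a_i\wedge\neg a_{n+i}}{\neg b\wedge q}
\quad(1\leq i\leq n).
\]
Without the cycle, every $W_S$ has the extensions $b\wedge w\wedge\omega_X$. If
$S\neq I$ it also has the extensions $W_S\wedge\neg b\wedge\omega_X$, conjoined
with $q$ when $S$ misses a pair. There are no others. By Lemma~\ref{kill}, the
cycle retains the first group, and it deletes the whole second group exactly
when $S$ is safe.
\end{proof}

\subsection{Making Large Subsets Inequivalent}

From now on the QBF is $\Phi=\exists U\forall X\exists Y\forall Z.\neg F$,
unless stated otherwise. We replace $F$ by $z_0\wedge(\neg y_0\vee F)$, adding
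$y_0$ to $Y$ and $z_0$ to $Z$. This preserves validity. It ensures that $Y$ is
nonempty and that both $F$ and $\neg F$ are consistent with every
$\omega_U\wedge\omega_X$.

Call $\omega_X$ \emph{$S$-good} if
$G\wedge p^S\wedge\omega_X\wedge\omega_Y$ is unsatisfiable for some $\omega_Y$.
This property is preserved when $S$ grows, and every $\omega_X$ is $I$-good.
Call $S$ \emph{winning} if it is small and every $\omega_X$ is $S$-good. If
$\omega_U$ witnesses the validity of $\Phi$, then $S(\omega_U)$ is winning. If
$S$ is winning, any assignment compatible with it is a witness. The winning
sets thus encode $\Phi$.

In the theories below, a larger subset of $W$ is more easily equivalent to $W$.
Large proper subsets have to be excluded separately, and a single default does
this. Given a set of defaults $\Delta$, let
\[
\Delta^b=\left\{\df{}bb\right\}\cup
\left\{\df\alpha{\beta\wedge b}{\gamma\wedge b}\ \middle|\
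\df\alpha\beta\gamma\in\Delta\right\},
\qquad
h=\df\mu{\neg b\wedge\neg w}{\neg b},
\]
and let $h^-$ be $h$ without its precondition.

\begin{lemma}\label{guard}
In all four semantics, the selected processes of
$\thy{\Delta^b\cup\{h\}}{W_S}$ are:
\begin{enumerate}
\item those of $\thy\Delta{W_S}$, with $b$ conjoined to each default and
$\df{}bb$ added;
\item the process $\{h\}$, if $S\neq I$ and $S$ is large.
\end{enumerate}
The same holds for $h^-$, without the requirement that $S$ be large.
\end{lemma}

\begin{proof}
Every default of $\Delta^b$ has $b$ in its justification and consequence, and
$h$ has $\neg b$ in both. So $h$ blocks, and is blocked by, every other
default. The set $\{h\}$ is a process if and only if $W_S\models\mu$, and it is
successful if and only if $S\neq I$. A selected process without $h$ contains
$\df{}bb$, after which the other defaults behave as in $\Delta$.
\end{proof}

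The extension $W_S\wedge\neg b$ generated by $\{h\}$ violates all three
equivalences, because all extensions for $W$ entail $b$. To show that
$\Delta^b\cup\{h\}$ encodes $\Phi$, we therefore only need to compare
$\thy\Delta{W_S}$ with $\thy\Delta W$ for small $S$.

For categorical encodings we use $h^-$ and kill by
\[
\kappa_0=\neg w\wedge(b\vee\neg\mu).
\]
This has two effects. A process of the first kind in Lemma~\ref{guard} survives
only if it restores $w$. The process $\{h^-\}$ survives exactly when
$W_S\wedge\neg w\wedge\neg\mu$ is inconsistent, that is, when $S$ is large.

\subsection{Hardness for the Fourth Level}

In constrained and rational default logic, a choice can be recorded in the
justifications without appearing in the extension. We hide the values of $Y$ in
this way.

\begin{theorem}\label{constrained}
In constrained default logic, $\Phi$ can be encoded by semi-normal defaults,
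under faithful and consequence-equivalence.
\end{theorem}

\begin{proof}
Let $\Delta_1$ consist of $D_X$, the defaults $\df{}l\top$ for the literals $l$
on $Y$, and
\[
r_i=\df{a_i}{p_i}\top,\qquad
s_i=\df{}{\neg p_i\wedge a_i}{a_i}\quad(i\in I),\qquad
e=\df{}{G\wedge g}g.
\]
For $\pi\subseteq I$, let $\Pi(\pi,\omega_X,\omega_Y)$ contain the defaults
choosing the literals of $\omega_X$ and $\omega_Y$, the $r_i$ with $i\in\pi$,
the $s_i$ with $i\notin\pi$, and also $e$ if
$G\wedge p^\pi\wedge\omega_X\wedge\omega_Y$ is satisfiable. We claim that the
selected processes of $\thy{\Delta_1}{W_S}$ are these sets with
$\pi\subseteq S$.

Each of them is a successful process to which nothing can be added. Conversely,
let $\Pi$ be a successful process and $\pi=\{i\mid r_i\in\Pi\}$. If
$i\notin S$, then $a_i$ can only be derived by $s_i$, which conflicts with
$r_i$. Hence $\pi\subseteq S$. Take a model of $E(\Pi)\wedge\just(\Pi)$. It
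remains a model if we set $p_i$ to false for all $i\notin\pi$, because these
variables occur only negatively. Its values on $X$ and $Y$ then give
$\Pi\subseteq\Pi(\pi,\omega_X,\omega_Y)$. This proves the claim.

Every such process generates $w\wedge\omega_X$ or $w\wedge\omega_X\wedge g$.
The second formula is an extension for every $\omega_X$, as we may take
$\pi=\emptyset$ and $F\wedge\omega_X$ is satisfiable. The first is an extension
exactly when $\omega_X$ is $S$-good, which is always so for $S=I$. If
$\omega_X$ is not $S$-good, the models of $w\wedge\omega_X\wedge\neg g$ satisfy
no extension. A small $S$ is therefore equivalent to $I$, in either sense,
exactly when it is winning. By Lemma~\ref{guard}, $\Delta_1^b\cup\{h\}$ encodes
$\Phi$.
\end{proof}

In rational default logic, a killing default can do the work of both $e$ and
the preconditions.

\begin{theorem}\label{rational}
In rational default logic, $\Phi$ can be encoded by categorical defaults, under
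all three equivalences.
\end{theorem}

\begin{proof}
Let $\Delta_1^-$ be $\Delta_1$ without $e$ and without preconditions. It is
semi-normal, so the previous argument applies: its selected processes are the
sets $\Pi(\pi,\omega_X,\omega_Y)\setminus\{e\}$, now for arbitrary
$\pi\subseteq I$. Take
\[
D=(\Delta_1^-)^b\cup\left\{h^-,\ \df{}{\kappa_0\vee(b\wedge G)}\bot\right\}.
\]
For a process of the first kind in Lemma~\ref{guard},
$E(\Pi)\wedge\just(\Pi)$ is equivalent to
$b\wedge W_{S\cup(I\setminus\pi)}\wedge p^\pi\wedge\omega_X\wedge\omega_Y$. By
Lemma~\ref{kill}, the process survives if and only if $\pi\subseteq S$ and
$G\wedge p^\pi\wedge\omega_X\wedge\omega_Y$ is unsatisfiable. The process
$\{h^-\}$ survives if and only if $S\neq I$ is large. For $S$ small or equal to
$I$, the extensions are therefore the formulae $b\wedge w\wedge\omega_X$ with
$\omega_X$ $S$-good. They are pairwise inconsistent, so each equivalence holds
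exactly for the winning sets.
\end{proof}

In Reiter and justified default logic, the choices have to appear in the
extension. We confine them to a set of models that is covered by extensions
whatever $S$ is. Let $A,B,C,T$ be the four complete conjunctions of literals on
two new variables. The choices are recorded in the models of $A$, and the
outcome in the models of $T$.

\begin{theorem}\label{cover}
Under consequence-equivalence, $\Phi$ can be encoded by semi-normal defaults in
justified default logic, and by categorical semi-normal defaults in Reiter
default logic.
\end{theorem}

\begin{proof}
Let $\Delta_2$ consist of the following defaults, where $l$ is a literal on
$X$, $l'$ is a literal on $Y$, and $i\in I$:
\begin{gather*}
\df{}{A\wedge l}l,\qquad
\df{}{A\wedge l'}{A\to l'},\qquad
r_i=\df{a_i}{A\wedge p_i}{A\to p_i},\qquad
s_i=\df{}{A\wedge\neg p_i\wedge a_i}{(A\to\neg p_i)\wedge a_i},\\[4pt]
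e=\df{}{A\wedge G}{\neg T},\qquad
m_1=\df{}B{\neg C},\qquad
m_2=\df{}{C\wedge w}{\neg B\wedge\neg T\wedge w}.
\end{gather*}
Each default in the first line chooses a literal. Let $L$ be the conjunction of
the literals chosen by a set $\Pi$. Then $E(\Pi)\wedge A$ is equivalent to
$A\wedge L$ conjoined with some atoms $a_i$. Only $m_1$ excludes $C$, and only
$m_2$ excludes $B$. Hence $\Pi$ is locally successful if and only if $L$ is
consistent, $L\wedge G$ is consistent in case $e\in\Pi$, and $\Pi$ does not
contain both $m_1$ and $m_2$.

Define $\Pi(\pi,\omega_X,\omega_Y)$ as in Theorem~\ref{constrained}. In both
semantics, the selected processes of $\thy{\Delta_2}{W_S}$ are
\[
\Pi(\pi,\omega_X,\omega_Y)\cup\{m_1\}\ \text{ for }\pi\subseteq S,
\qquad
\Pi(\pi,\omega_X,\omega_Y)\cup\{m_2\}\ \text{ for }\pi\subseteq I.
\]
Indeed, these are successful processes, with $m_2$ applied first when present.
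Every default outside one of them has a justification inconsistent with the
generated formula. Conversely, let $\Pi$ be a successful process and
$\pi=\{i\mid r_i\in\Pi\}$. If $m_2\notin\Pi$, then $\pi\subseteq S$ as before.
The formula $L$, or $L\wedge G$ if $e\in\Pi$, has a model that agrees with
$p^\pi$. So $\Pi$ is contained in one of the listed sets.

The two kinds of process generate, respectively,
\[
w\wedge\omega_X\wedge\big((A\wedge p^\pi\wedge\omega_Y)\vee B\vee T\big)
\quad\text{and}\quad
w\wedge\omega_X\wedge\big((A\wedge p^\pi\wedge\omega_Y)\vee C\big),
\]
except that the disjunct $T$ is missing when $e$ is applied. The disjunction of
all extensions is therefore
\[
w\wedge\Big(A\vee B\vee C\vee
\big(T\wedge\textstyle\bigvee\{\omega_X\mid\omega_X\text{ is $S$-good}\}\big)
\Big).
\]
By Lemma~\ref{guard}, $\Delta_2^b\cup\{h\}$ encodes $\Phi$.

Let now $\Delta_2^-$ be $\Delta_2$ without preconditions. Its selected
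processes are the same, except that $\pi$ is arbitrary also with $m_1$. The
additional processes are exactly those that do not derive $w$. By
Lemma~\ref{kill}, the Reiter extensions of
$(\Delta_2^-)^b\cup\{h^-\}\cup K(\kappa_0)$ are those of $\Delta_2^b\cup\{h\}$,
for every $W_S$.
\end{proof}

Credulous equivalence requires the opposite construction: an extension may be
lost provided that a stronger one remains.

\begin{theorem}\label{credulous}
In justified and constrained default logic, $\Phi$ can be encoded by
semi-normal defaults under credulous equivalence. If $n=0$, the defaults can
also be taken categorical.
\end{theorem}

\begin{proof}
Let $\Delta_3$ consist of $D_{U\cup X}$ and, with $l$ ranging over the literals
on $Y$,
\[
t_l=\df{}{l\wedge q\wedge w}{l\wedge q\wedge w},\qquad
f=\df{\neg\lambda_a}{\neg q\wedge\neg F\wedge w}{\neg F\wedge w}.
\]
No successful process contains both $f$ and some $t_l$. So the precondition of
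$f$ has to follow from $W_S$ and the literals chosen on $U\cup X$. We have
$W_S\wedge\omega_U\models\neg\lambda_a$ exactly when $\omega_U$ is not
compatible with $S$. The credulous consequences of $\thy{\Delta_3}{W_S}$ are
thus the formulae entailed by one of
\begin{enumerate}
\item[(a)] $w\wedge\omega_U\wedge\omega_X\wedge\omega_Y\wedge q$, for arbitrary
assignments;
\item[(b)] $w\wedge\omega_U\wedge\omega_X\wedge\neg F$, for $\omega_U$ not
compatible with $S$.
\end{enumerate}
All these formulae are consistent, and for $S=I$ every $\omega_U$ occurs in
(b). When $\omega_U$ is compatible with $S$, the formula of shape (b) remains a
credulous consequence if and only if it is entailed by a formula (a). This
means that $\exists Y\forall Z.\neg F$ holds under $\omega_U\wedge\omega_X$.
So a small $S$ is equivalent to $I$ exactly when all assignments compatible
with $S$ witness the validity of $\Phi$. A small set has a compatible
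assignment, and $S(\omega_U)$ has only $\omega_U$. By Lemma~\ref{guard},
$\Delta_3^b\cup\{h\}$ encodes $\Phi$.

If $n=0$, use $\Delta_3$ alone, with $f$ replaced by
$\df{}{\neg q\wedge\neg F}{\neg F}$. From $W=\{a_0\}$ we obtain all formulae
(a) and (b). From the empty background theory we obtain the formulae (a) and
the formulae $\omega_X\wedge\neg F$, which do not entail $a_0$. Equivalence
again holds exactly when each formula (b) is entailed by a formula (a), that
is, when $\Phi$ is valid.
\end{proof}

\section{Redundancy of Defaults}

\subsection{Defaults vs.\ Sets of Defaults}

The second claim below is due to Liberatore \cite{redu}; we include a short
proof.

\begin{theorem}\label{local-def}
Local redundancy of defaults holds in justified and constrained default logic
under credulous equivalence, and in justified default logic under faithful
equivalence.
\end{theorem}

\begin{proof}
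Let $D'\subseteq D''\subseteq D$, with $D'$ equivalent to $D$. A successful
process remains one when defaults are added to the theory. In a fail-safe
semantics, the credulous consequences therefore grow with the set of defaults.
This proves the first claim.

For the second, let $\Pi$ be selected for $D''$ and let $\Pi^*\supseteq\Pi$ be
selected for $D$. We show that $E(\Pi)\equiv E(\Pi^*)$. Some selected process
$\Pi'$ of $D'$ generates $E(\Pi^*)$. The union $\Pi'\cup\Pi^*$ generates the
same formula and is locally successful, so $\Pi'\subseteq\Pi^*$. Then
$\Pi\cup\Pi'\subseteq\Pi^*$ is a successful process of $D''$, so
$\Pi'\subseteq\Pi$. Hence $E(\Pi)\equiv E(\Pi^*)$.

By fail-safeness, every extension for $D''$ is thus an extension for $D$.
Conversely, extend a selected process of $D'$ to one of $D''$, and this to one
of $D$. The previous paragraph applies also with $D'$ in place of $D''$, so all
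three generate the same formula. Every extension for $D'$ is therefore an
extension for $D''$.
\end{proof}

Under consequence-equivalence, local redundancy fails even for normal
categorical defaults: $\df{}cc$ and $\df{}{\neg c}{\neg c}$ can be removed
together but not separately. Nevertheless the complexity does not increase for
this class, because the removable sets are the models of an exponentially large
Horn formula.

\begin{theorem}\label{horn}
For normal categorical defaults, redundancy of a set of defaults under
consequence-equivalence is in \PP2.
\end{theorem}

\begin{proof}
Let $M$ and $N$ range over the models of $W$, and let
$D(M)=\{d\in D\mid M\models\cons(d)\}$. The selected processes of
$D'\subseteq D$ are the maximal sets of the form $D(M)\cap D'$. Hence the set
$\mathcal M(D')$ of the models of its extensions consists of those $M$ for
which $D(M)\cap D'$ is maximal. Put $\mathcal M=\mathcal M(D)$; membership in
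it is in coNP.

For $R\subseteq D$ and $D'=D\setminus R$, we claim that
$\mathcal M(D')=\mathcal M$ if and only if, for all $M\in\mathcal M$ and all
$N$,
\[
D(M)\setminus D(N)\subseteq R
\quad\Longrightarrow\quad
D(N)\setminus D(M)\subseteq R\ \text{ and }\ N\in\mathcal M.
\tag{$*$}
\]
The premise says that $D(M)\cap D'\subseteq D(N)\cap D'$. If
$\mathcal M(D')=\mathcal M$, the left side is maximal. The two sides are then
equal and $N\in\mathcal M(D')$, which gives $(*)$. Conversely, assume $(*)$.
Its first conclusion shows $\mathcal M\subseteq\mathcal M(D')$. Given
$N\in\mathcal M(D')$, choose $M\in\mathcal M$ with $D(N)\subseteq D(M)$. By
maximality $D(N)\cap D'=D(M)\cap D'$. The premise of $(*)$ holds, and so
$N\in\mathcal M$.

A \emph{derivation} from $d$ starts with $R_0=\{d\}$. Step $t$ picks
$M\in\mathcal M$ and $N$ with $D(M)\setminus D(N)\subseteq R_{t-1}$, and sets
$R_t=R_{t-1}\cup(D(N)\setminus D(M))$. A \emph{refutation} is a derivation
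whose last step has $N\notin\mathcal M$.

If $R$ contains $d$ and satisfies $(*)$, induction gives $R_t\subseteq R$ in
every derivation from $d$, so there is no refutation. If there is no
refutation, a derivation with maximal $R_t$ yields a set containing $d$ and
satisfying $(*)$. Thus $D$ is irredundant if and only if every $d\in D$ has a
refutation. Steps that add nothing, other than the last, can be dropped, so
$|D|$ steps suffice. All these refutations can be guessed and then verified
with an NP oracle. Irredundancy is therefore in \SP2.
\end{proof}

\subsection{Making Defaults Irredundant}

For the lower bounds we need to protect some defaults from removal and to
impose several conditions on the others at once. The corresponding construction
in \cite{redu} introduces preconditions and non-normal defaults. The one below
preserves all six classes.

\begin{definition}
A \emph{test} $\tau$ over a finite set $J$ consists of a set of \emph{fixed}
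defaults and a default $d_j$ for each $j\in J$. Any $d_j$ left unspecified is
the trivial default $\df{}\top\top$. For $S\subseteq J$, the theory $\tau(S)$
has an empty background and contains the fixed defaults and the $d_j$ with
$j\in S$. The set $S$ \emph{passes} $\tau$ if $\tau(S)$ is equivalent to
$\tau(J)$.
\end{definition}

Trivial defaults, and repetitions of a default, have no effect on extensions.

\begin{lemma}\label{combine}
Fix a semantics and an equivalence. Let $\tau_1,\ldots,\tau_m$ be tests over
$J$ such that each $\tau_k(J)$ has an extension. One can build in polynomial
time a set $D=D_0\cup\{d_j^*\mid j\in J\}$ whose equivalent subsets, for the
empty background theory, are exactly the sets $D_0\cup\{d_j^*\mid j\in S\}$
such that $S$ passes all tests. If all defaults of the tests are categorical,
semi-normal or normal, so are those of $D$.
\end{lemma}

\begin{proof}
Let $\theta_0,\ldots,\theta_m$ be distinct complete assignments to some new
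variables. Given $m+1$ \emph{components} $\df{\alpha_k}{\beta_k}{\gamma_k}$,
their combination is
\[
\df{\bigwedge_k(\theta_k\to\alpha_k)}{\bigwedge_k(\theta_k\to\beta_k)}
{\bigwedge_k(\theta_k\to\gamma_k)},
\]
where the precondition is dropped if all $\alpha_k$ are $\top$. This operation
preserves the three restrictions. Component $k\geq1$ of $d_j^*$ is the default
$d_j$ of $\tau_k$, and component $0$ is trivial. The set $D_0$ contains the
following defaults, in which the variables $v_k$ and $v_{k,f}$ are new and
distinct:
\begin{enumerate}
\item the selectors $\sigma_k=\df{}{\theta_k\wedge v_k}{\theta_k\wedge v_k}$,
for $0\leq k\leq m$;
\item for each fixed default $f$ of each $\tau_k$, the combination whose
component $k$ is $f$, whose component $0$ is $\df{}{v_{k,f}}{v_{k,f}}$, and
whose other components are trivial.
\end{enumerate}

Consider $D_0\cup\{d_j^*\mid j\in S\}$. A model of $\theta_0$ making all the
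variables $v_k$ and $v_{k,f}$ true satisfies the justification and the
consequence of every default other than $\sigma_1,\ldots,\sigma_m$. A process
without selectors can thus be extended by $\sigma_0$ to a globally successful
one, and is not selected. Different selectors block each other. So every
selected process contains exactly one selector $\sigma_k$, which can be moved
to the front. After it, each combination acts as its component $k$.

The extensions are therefore $\theta_0\wedge v_0\wedge\bigwedge v_{k,f}$ and
the formulae $\theta_k\wedge v_k\wedge E$, where $k\geq1$ and $E$ is an
extension of $\tau_k(S)$. As the $\theta_k$ are pairwise inconsistent, each
equivalence holds if and only if it holds for every test.

Finally, each default of $D_0$ has a variable $v$ that occurs in no other
default. For some $k$, the set $D$ has extensions entailing $\theta_k$, and all
of them entail $v$. A subset lacking this default does not mention $v$. None of
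its extensions entails $v$, and the set of their models is closed under
flipping $v$. Such a subset is not equivalent to $D$ in any of the three
senses.
\end{proof}

Consequently, if the proper subsets of $I$ passing some tests encode a QBF, the
three conclusions drawn for clauses hold for defaults: hardness for sets,
hardness for a single default when $n=0$, and failure of local redundancy.

\subsection{From Clauses to Defaults}

\begin{lemma}\label{facts}
Let $D$ be categorical, and let $\tau$ be the test with fixed defaults $D$ and
with $d_i$ as below. Then $\tau(S)$ has the same extensions as $\thy D{W_S}$ in
each of these cases:
\begin{enumerate}
\item the semantics is rational and $d_i=\df{}\top{a_i}$;
\item the semantics is Reiter's, $d_i=\df{}{a_i}{a_i}$, and the atoms $a_i$
occur only positively in the consequences of $D$;
\item $d_i=\df{}{a_i}{a_i}$, and the atoms $a_i$ occur only positively in both
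the justifications and the consequences of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two cases, $d_i$ is applicable after every successful process that
does not contain it. In the third, adding $d_i$ preserves success. So every
selected process of $\tau(S)$ contains all $d_i$ with $i\in S$. For a process
containing them, the conditions for being selected are those of $\thy D{W_S}$.
\end{proof}

The first case, taken from \cite{redu}, applies to Theorem~\ref{rational}. The
second applies to the categorical theories of Theorems~\ref{three}
and~\ref{cover}. The third applies to Theorem~\ref{two} and to the categorical
theory of Theorem~\ref{credulous}. All these theories have extensions, so
Lemma~\ref{combine} with a single test gives the following.

\begin{corollary}\label{transfer}
The lower bounds for categorical defaults given by Theorems~\ref{two},
\ref{three}, \ref{rational}, \ref{cover} and~\ref{credulous} also hold for the
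redundancy of a default and of a set of defaults, with the same semantics,
equivalence and class of defaults.
\end{corollary}

\subsection{Fail-Safe Semantics}

The remaining lower bounds cannot be obtained in this way. In constrained
default logic with categorical defaults, for example, faithful redundancy of
clauses is in \PP2\ by Theorem~\ref{local-back}, while that of defaults is
harder.

\begin{theorem}\label{constrained-def}
In constrained default logic with categorical semi-normal defaults, redundancy
of a default is \PP3-hard and redundancy of a set of defaults is \SP4-hard,
under faithful and consequence-equivalence.
\end{theorem}

\begin{proof}
We give tests over $I$ such that the proper subsets passing all of them are the
winning sets. Lemma~\ref{combine} then proves the claim. In these tests, the
selected processes are the maximal sets of defaults with jointly consistent
justifications.

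The main test has $d_i=\df{}{p_i}\top$. Its fixed defaults are $D_X$, the
defaults $\df{}l\top$ for the literals on $Y$, and $e=\df{}{G\wedge g}g$. Every
selected process chooses some $\omega_X$ and $\omega_Y$. Since
$G\wedge\omega_X$ is satisfiable, $\omega_X\wedge g$ is an extension for every
$\omega_X$ and every $S$. A selected process without $e$ contains all $d_i$
with $i\in S$, as nothing else constrains the $p_i$. Such a set is maximal
exactly when $G\wedge p^S\wedge\omega_X\wedge\omega_Y$ is unsatisfiable. So the
only other extensions are the $S$-good assignments $\omega_X$. In either sense,
$S$ passes if and only if every $\omega_X$ is $S$-good.

For each $j\in I$ there is a further test. Its only fixed default is
$\df{}{\lambda\wedge g}g$, and it has $d_j=\df{}gg$ and $d_i=\df{}{p_i}\top$
for $i\neq j$. The formula $g$ is always an extension. If $j\in S$ it is the
only one, because every selected process contains $d_j$. If $j\notin S$, then
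$\top$ is also an extension exactly when $\{d_i\mid i\in S\}$ is maximal, that
is, when $S$ is large. A proper subset of $I$ thus passes all these tests if
and only if it is small.
\end{proof}

Joint consistency can be simulated in justified default logic, at the cost of
additional models that do not depend on $S$.

\begin{theorem}\label{justified-def}
In justified default logic with categorical semi-normal defaults, redundancy of
a default is \PP3-hard and redundancy of a set of defaults is \SP4-hard, under
consequence-equivalence.
\end{theorem}

\begin{proof}
In each test $\tau$ of the previous proof, replace every default
$\df{}\beta\gamma$ by
\[
\df{}{A\wedge\beta}{(A\wedge\beta)\vee(T\wedge\gamma)},
\]
and add the fixed default $\df{}C{A\vee C}$. Every translated default excludes
$C$. The added default therefore forms a selected process by itself, with
extension $A\vee C$.

A nonempty set of translated defaults generates
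$(A\wedge\bigwedge\beta)\vee(T\wedge\bigwedge\gamma)$. It is locally successful
exactly when $\bigwedge\beta$ is consistent. The constrained selected processes
of $\tau(S)$ are nonempty, since $\tau$ has a fixed default with a satisfiable
justification. Their translations are thus exactly the remaining justified
selected processes. The disjunction of all extensions is
$A\vee C\vee(T\wedge H)$, where $H$ is the disjunction of the constrained
extensions of $\tau(S)$. The same sets pass the translated and the original
test, and Lemma~\ref{combine} applies.
\end{proof}

The last reduction shows that Theorem~\ref{horn} does not extend to defaults
with preconditions, unless the polynomial hierarchy collapses.

\begin{theorem}\label{normal-def}
For normal defaults, redundancy of a set of defaults is \SP3-hard under
consequence-equivalence.
\end{theorem}

\begin{proof}
We reduce from $\exists U\forall X\exists Z.F$, using three kinds of tests over
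$J=I\times\{+,-\}$.

For each $i\in I$, take the test with $d_{i,+}=\df{}cc$,
$d_{i,-}=\df{}{\neg c}{\neg c}$ and no fixed defaults. It is passed when both
indices are present or both are absent. So we only need to consider sets
$S\times\{+,-\}$.

For each pair, take the test with $d_{i,+}=d_{n+i,+}=\df{}cc$ and no fixed
defaults. It is passed exactly when $S$ meets the pair.

For each $j\in I$, take the test whose fixed defaults are $D_X$ and
$\df{\neg G}gg$, with
\[
d_{j,+}=\df{\neg G}{\neg g}{\neg g},\qquad
d_{i,+}=\df{}{p_i}{p_i},\quad
d_{i,-}=\df{}{\neg p_i}{\neg p_i}\quad(i\neq j).
\]
Each extension chooses an assignment $\omega_X$ and an assignment $\rho$ to the
$p_i$ with $i\in S\setminus\{j\}$. If $\rho\wedge\omega_X\models\neg G$, it
also contains $g$ or $\neg g$, the latter being possible exactly when $j\in S$.
For $j\in S$, and in particular for $S=I$, the disjunction of the extensions is
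therefore $\top$. For $j\notin S$, it is $\top$ if and only if $G$ is
consistent with every $\rho\wedge\omega_X$. As the $p_i$ occur only negatively
in $G$, this means that $G\wedge p^S\wedge\omega_X$ is satisfiable for every
$\omega_X$.

The proper subsets of $J$ passing all tests are thus the sets $S\times\{+,-\}$
with $S$ safe. The claim follows from Lemma~\ref{combine}.
\end{proof}

\section{The Classification}

\begin{theorem}\label{main}
Each redundancy problem is complete, under polynomial-time many-one reductions,
for the class given in Table~\ref{table}. Hardness holds with a background
theory of positive unit clauses for the problems about clauses, and with an
empty background theory for the problems about defaults.
\end{theorem}

\begin{proof}
Recall that rational and constrained default logic agree on semi-normal
defaults, that all semantics agree on normal defaults, and that credulous and
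faithful equivalence agree in rows 1, 7 and~8.

Theorem~\ref{upper} gives the upper bounds in all entries
$\Pi_2/\Sigma_3$ and $\Pi_3/\Sigma_4$. Theorem~\ref{local-back} gives those for
clauses in rows 3, 5 and~8. Theorems~\ref{upper} and~\ref{local-def} give the
remaining entries $\Pi_2/\Pi_2$ and $\Pi_3/\Pi_3$, except for defaults under
consequence-equivalence in row~8. That entry is given by Theorems~\ref{upper}
and~\ref{horn}.

Every class of defaults contains the normal categorical ones, so all problems
are \PP2-hard by Theorem~\ref{two} and Corollary~\ref{transfer}. The higher
lower bounds come from the theorems numbered below, where C stands for
Corollary~\ref{transfer}.
\begin{center}\small
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{clause / formula}
&\multicolumn{3}{c}{default / set of defaults}\\
row&faithful&conseq.&credul.&faithful&conseq.&credul.\\
\hline
1&\ref{three}&\ref{cover}&\ref{three}&C&C&C\\
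2&\ref{three}&\ref{cover}&\ref{credulous}&--&\ref{justified-def}&C\\
3&--&--&\ref{credulous}&--&\ref{justified-def}&C\\
4&\ref{constrained}&\ref{constrained}&\ref{credulous}
 &\ref{constrained-def}&\ref{constrained-def}&C\\
5&--&--&\ref{credulous}&\ref{constrained-def}&\ref{constrained-def}&C\\
6&\ref{rational}&\ref{rational}&\ref{rational}&C&C&C\\
7&\ref{three}&\ref{three}&\ref{three}&--&\ref{normal-def}&--
\end{tabular}
\end{center}
\end{proof}

The same results characterize local redundancy, with no assumption on the
polynomial hierarchy. Theorems~\ref{local-back} and~\ref{local-def} give the
positive cases. The counterexamples are the encodings of valid QBFs with
$n\geq1$, and the two defaults shown before Theorem~\ref{horn}.

\begin{corollary}
Local redundancy holds exactly in the entries $\Pi_2/\Pi_2$ and $\Pi_3/\Pi_3$
of Table~\ref{table}, with one exception: it fails for the redundancy of normal
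categorical defaults under consequence-equivalence.
\end{corollary}

\begin{thebibliography}{CMMT95}

\bibitem[BG02]{bg}
R.~Baumgartner and G.~Gottlob.
Propositional default logics made easier: computational complexity of model
checking. \emph{Theoretical Computer Science}, 289, 2002.

\bibitem[CMMT95]{cmmt}
P.~Cholewi\'nski, V.~Marek, A.~Mikitiuk, and M.~Truszczy\'nski.
Experimenting with nonmonotonic reasoning. In \emph{Proc.\ ICLP}, 1995.

\bibitem[DSJ94]{dsj}
J.~Delgrande, T.~Schaub, and W.~K. Jackson.
Alternative approaches to default logic.
\emph{Artificial Intelligence}, 70, 1994.

\bibitem[IS07]{is}
K.~Inoue and C.~Sakama.
Generality and equivalence relations in default logic.
In \emph{Proc.\ AAAI}, 2007.

\bibitem[Lib04]{failsafe}
P.~Liberatore. Where fail-safe default logics fail. arXiv:cs/0403032, 2004.

\bibitem[Lib05]{redu}
P.~Liberatore. Redundancy in logic III: Non-monotonic reasoning.
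arXiv:cs/0507048, 2005.

\bibitem[Lib07]{bijective}
P.~Liberatore. Bijective faithful translations among default logics.
arXiv:0707.3781, 2007.

\bibitem[Lib08]{redu-journal}
P.~Liberatore. Redundancy in logic III: Non-monotonic reasoning.
\emph{Artificial Intelligence}, 172(11):1317--1359, 2008.

\bibitem[{\L}uk88]{luka}
W.~{\L}ukaszewicz. Considerations on default logic: an alternative approach.
\emph{Computational Intelligence}, 4, 1988.

\bibitem[MT95]{mt}
A.~Mikitiuk and M.~Truszczy\'nski. Constrained and rational default logics.
In \emph{Proc.\ IJCAI}, 1995.

\bibitem[RC81]{rc}
R.~Reiter and G.~Criscuolo. On interacting defaults.
In \emph{Proc.\ IJCAI}, 1981.

\bibitem[Rei80]{reiter}
R.~Reiter. A logic for default reasoning.
\emph{Artificial Intelligence}, 13:81--132, 1980.

\end{thebibliography}

\end{document}
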